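\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Pointwise behavior of perturbed periodic reaction-diffusion waves by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Jung's pointwise Green function bounds and heat-kernel asymptotics for spectrally stable periodic waves of reaction-diffusion systems. The linear bounds come from Fourier series with a complex Bloch frequency, without resolvent kernels. For the nonlinear problem, we modulate the wave and its first Bloch corrector and leave the spatial variable unchanged. The resulting equation is semilinear, and its nonlinearity decays like the fourth power of a heat kernel. One contraction, weighted by the heat evolution of the initial perturbation, then treats data with a finite first moment, Gaussian data and algebraically decaying data together. No derivative of the perturbation is estimated.
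\end{abstract}

\section{Introduction}

In this paper we give a simpler proof of the two main theorems of Jung \cite{J}, which describe the linearized and nonlinear evolution near a periodic traveling wave pointwise in space and time. In a frame moving with the wave, the system is
\begin{equation}\label{rd}
\tilde u_t=\tilde u_{xx}+a\tilde u_x+f(\tilde u),\qquad x\in\RR,\quad t>0,\quad \tilde u\in\RR^n,
\end{equation}
with $f\in C^4$, and the wave is a nonconstant $1$-periodic stationary solution $\bar u$. By a solution we mean a mild solution that is bounded on compact time intervals. Such solutions are determined by their initial data, by Gronwall's inequality, and are classical for $t>0$.

The linearization about $\bar u$ is $L=\partial_x^2+a\partial_x+df(\bar u)$. We write $G(x,t;y)$ for the kernel of $e^{tL}$. For $\nu\in\CC$, let
\[
L_\nu=e^{-\nu x}Le^{\nu x}=(\partial_x+\nu)^2+a(\partial_x+\nu)+df(\bar u)
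\]
act on the space $C_\per$ of continuous $1$-periodic functions, with domain $C^2_\per$. Its spectrum consists of eigenvalues, and these are the same as on periodic $L^2$ functions. The Bloch operators are the $L_{i\xi}$ with $\xi\in[-\pi,\pi]$. Note that $L_0\bar u'=0$. We assume \emph{diffusive spectral stability}:

\smallskip
(D1) The eigenvalue $0$ of $L_0$ is algebraically simple.

(D2) For some $\theta>0$ and all small real $\xi$, $\Re\sigma(L_{i\xi})\le-\theta\xi^2$.

(D3) Apart from the eigenvalue $0$ of $L_0$, every eigenvalue of every Bloch operator has negative real part.
\smallskip

Condition (D3) is not in the displayed list of hypotheses in \cite{J}, but it is used in the proof there. It is also necessary for the conclusion; see Remark \ref{necessary}.

By (D1) and analytic perturbation theory \cite[Ch.~VII, \S\S1--2]{K}, for small $|\nu|$ the operator $L_\nu$ has a simple eigenvalue $\lambda(\nu)$ near $0$, with spectral projection
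\[
P_\nu\phi=q(\cdot,\nu)\int_0^1\tilde q(y,\nu)\phi(y)\,dy .
\]
Here $\lambda$, the column vector $q$ and the row vector $\tilde q$ are analytic in $\nu$, the last two with values in $C^2_\per$. They are real for real $\nu$, and we normalize $q(\cdot,0)=\bar u'$. Write
\begin{equation}\label{expansion}
\begin{gathered}
\lambda(\nu)=-c\nu+b\nu^2+\gamma\nu^3+O(\nu^4),\\
q=\bar u'+\nu q_1+O(\nu^2),\qquad \tilde q=\tilde q_0+\nu\tilde q_1+O(\nu^2).
\end{gathered}
\end{equation}
All the coefficients are real, and $b>0$ by (D2). The terms of order $\nu$ in $L_\nu q=\lambda q$ give the corrector equation
\begin{equation}\label{corrector}
Lq_1+2\bar u''+(a+c)\bar u'=0 .
\end{equation}
The heat kernel associated with \eqref{expansion} is
\[
k(x,t)=\frac1{\sqrt{4\pi bt}}\,e^{-\frac{|x-ct|^2}{4bt}} .
\]

\subsection{Main result}

The following are Theorems 1.2 and 1.3 of \cite{J}, that is, its linear and its nonlinear main theorem. We assume (D1)--(D3) throughout.

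\begin{theorem}\label{main1}
There are $C,M>0$ such that, for all $t>0$ and $x,y\in\RR$,
\begin{align*}
|G(x,t;y)-k(x-y,t)\bar u'(x)\tilde q_0(y)|&\le Ct^{-\frac12}(1+t)^{-\frac12}e^{-\frac{|x-y-ct|^2}{Mt}},\\
|G_y(x,t;y)-k(x-y,t)\bar u'(x)\tilde q_0'(y)|&\le Ct^{-1}e^{-\frac{|x-y-ct|^2}{Mt}}.
\end{align*}
\end{theorem}

For every $\eta>0$, the factor $t^{-1/2}(1+t)^{-1/2}$ is at most a constant times the factor $(1+t)^{-1}+t^{-1/2}e^{-\eta t}$ that appears in \cite{J}.

\begin{theorem}\label{main2}
Fix $M_0>0$ and $r>2$. There are $C,M'>0$ with the following property. Let $E_0>0$ be sufficiently small, and let $u_0$ be a measurable function satisfying one of

\smallskip
\textup{(1)} $|u_0|_{L^1\cap L^\infty}+|xu_0|_{L^1}\le E_0$,

\textup{(2)} $|u_0(x)|\le E_0e^{-|x|^2/M_0}$,

\textup{(3)} $|u_0(x)|\le E_0(1+|x|)^{-r}$.
\smallskip

\noindent
Then \eqref{rd} has a global solution $\tilde u=\bar u+u$ with $u(\cdot,0)=u_0$. Moreover, there is a constant $\bar U_*$ with $|\bar U_*|\le CE_0$ such that the error
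\[
\mathcal E(x,t)=u(x,t)-\bar U_*\bar u'(x)\bar k(x,t),\qquad \bar k(x,t)=k(x,\max\{t,1\}),
\]
satisfies for all $t>0$, respectively,
\begin{align*}
\textup{(a)}\quad&|\mathcal E(\cdot,t)|_{L^p}\le CE_0(1+t)^{-\frac12(1-\frac1p)-\frac12}(1+\ln(1+t)),\qquad 1\le p\le\infty,\\
\textup{(b)}\quad&|\mathcal E(x,t)|\le CE_0(1+t)^{-1}e^{-\frac{|x-ct|^2}{M'(1+t)}}(1+\ln(1+t)),\\
\textup{(c)}\quad&|\mathcal E(x,t)|\le CE_0\Big[(1+|x-ct|+\sqrt t)^{-r}+(1+t)^{-1}e^{-\frac{|x-ct|^2}{M'(1+t)}}(1+\ln(1+t))\Big].
\end{align*}
\end{theorem}

\begin{remark}
Theorem \ref{main2} is slightly stronger than the statement in \cite{J}. In (1), the space $L^\infty$ replaces $H^1\subset L^\infty$. In (2), any $M_0$ is allowed. In (c), the first term is bounded by the term $(1+t)^{-1/2}(1+|x-ct|+\sqrt t)^{-r+1}$ of \cite{J}. The constant $\bar U_*$ is given in \eqref{Ustar}.
\end{remark}

\begin{remark}
We have corrected three slips in the statements of the arXiv version of \cite{J}. First, the letter $a$ denotes there both the speed of the frame and the coefficient $c$ in \eqref{expansion}. By \eqref{corrector}, $c=-a-2\int_0^1\tilde q_0\bar u''$. Second, the leading term of $G_y$ is printed with $\tilde q_0$ in place of $\tilde q_0'$. Third, (a)--(c) are printed with $k$ in place of $\bar k$. This changes nothing for $t\ge1$, nor for any $t$ when $p=1$. The other printed bounds fail as $t\to0$ if $\bar U_*\neq0$, because $k$ tends to a Dirac mass while $u$ stays bounded.
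\end{remark}

\subsection{Discussion and open problems}

Diffusive stability of periodic waves was established by Schneider \cite{S} by renormalization. The pointwise theory of \cite{J} combines resolvent kernel estimates in the style of \cite{ZH} with the nonlinear scheme of Johnson and Zumbrun \cite{JZ}, and it runs a separate iteration for each class of data. That scheme uses the inverse-modulated perturbation $\tilde u(x+\psi,t)-\bar u(x)$, whose equation is quasilinear. The lost derivatives are recovered by nonlinear damping estimates in \cite{JZ,J}. De Rijk and Sandstede \cite{RS} and de Rijk \cite{R} recover them instead by estimating the unmodulated perturbation and its derivatives in parallel. The forward-modulated perturbation $\tilde u-\bar u(x+\psi)$ solves a semilinear equation with less favorable decay, and in \cite{Z,AR} it is used to control regularity for the inverse-modulated one. Scheel and Wu \cite{SW} take a different route for Turing patterns, through a normal form on a lattice.

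Our main observation is that, for localized data, forward modulation suffices by itself once the corrector is included:
\[
\tilde u=\bar u(x+\psi)+\psi_x\,q_1(x+\psi)+w .
\]
The phase $\psi$ has size $t^{-1/2}$. Without the corrector, $w$ would have size $t^{-1}$, and the term $\psi w$ in its equation would have the critical size $t^{-3/2}$. With it, $w$ has size $t^{-3/2}$, and every nonlinear term is $O(t^{-2})$. The problem can then be solved like $u_t=u_{xx}+u^4$. We need no change of spatial variable, no damping estimate, no second perturbation variable and no separate local theory for $\psi$.

Several ingredients are known. Modulated waves with a wavenumber correction go back to \cite{DSSS}. The splitting of the linear evolution into phase, corrector and remainder is used in \cite{JNRZ,R}, and a wavenumber-corrected forward perturbation appears in the damping estimate of \cite{AR}. We define the phase by a Duhamel formula with a time cutoff, as in \cite{JZ,J}. Deriving Gaussian bounds from exponential weights is Davies' method \cite{D}, and the division into large and bounded $|x-y|/t$ follows \cite{ZH,J}. For planar fronts, de Rijk and van Winden \cite{RW} also replace resolvent kernels by semigroup bounds at complex frequencies. Using the heat evolution of the data as a majorant is an idea from the study of the semilinear heat equation \cite{F,W}. None of the results of these papers is used below. We rely only on Duhamel's formula, the perturbation theory quoted above and the spectral mapping theorem for eigenvalues.

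We have not tried to remove the logarithm from Theorem \ref{main2}. It would also be interesting to know whether the argument extends to systems of conservation laws, where several critical modes interact.

\section{The periodic kernel}\label{kernel}

In this section and the next we write $X=x-y-ct$ and $\nu=\mu+i\xi$, with $\mu$ and $\xi$ real. We begin with a rough bound that uses no spectral information.

\begin{lemma}\label{rough}
There are $C,C_0>0$ such that, for $j=0,1$ and $t>0$,
\[
|\partial_y^jG(x,t;y)|\le Ct^{-\frac{1+j}2}e^{C_0t-\frac{X^2}{16t}}.
\]
\end{lemma}

\begin{proof}
Let $g(x,t)=(4\pi t)^{-1/2}e^{-(x+at)^2/4t}$. Iterating Duhamel's formula gives $G=\sum_{m\ge0}G^m$, where $G^0=g(x-y,t)I$ and
\[
G^{m+1}(x,t;y)=\int_0^t\!\int g(x-x',t-s)\,df(\bar u(x'))\,G^m(x',s;y)\,dx'ds .
\]
The kernels $g_*(x,t)=(8\pi t)^{-1/2}e^{-(x+at)^2/8t}$ form a convolution semigroup, and $g\le\sqrt2\,g_*$, $|g_x|\le Ct^{-1/2}g_*$. By induction,
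\[
|\partial_y^jG^m|\le C\frac{(C_1t)^m}{m!}\,t^{-\frac j2}g_*(x-y,t),\qquad C_1=2\sqrt2\,|df(\bar u)|_{L^\infty}.
\]
Now sum over $m$ and use $(x-y+at)^2\ge\frac12X^2-(a+c)^2t^2$.
\end{proof}

By Lemma \ref{rough}, for $t>0$ the series
\[
G_\nu(x,t;y)=\sum_{m\in\ZZ}e^{-\nu(x-y-m)}G(x,t;y+m)
\]
and its $y$-derivative converge locally uniformly in $(x,y,\nu)$. The sum is $1$-periodic in $x$ and in $y$, and it is the kernel on $[0,1]$ of $e^{tL_\nu}=e^{-\nu x}e^{tL}e^{\nu x}$. Integrating term by term, we obtain
\begin{equation}\label{bloch}
G(x,t;y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\nu(x-y)}G_\nu(x,t;y)\,d\xi\qquad\text{for every }\mu\in\RR .
\end{equation}

\begin{lemma}\label{periodic}
For each sufficiently small $\eps>0$ there are $\mu_0\in(0,\eps]$ and $\delta,C>0$ such that, for $j=0,1$, $t\ge1$, $|\mu|\le\mu_0$ and $|\xi|\le\pi$,
\[
\Big|\partial_y^j\Big(G_\nu(x,t;y)-\mathbf 1_{|\xi|\le\eps}\,e^{\lambda(\nu)t}q(x,\nu)\tilde q(y,\nu)\Big)\Big|\le Ce^{-\delta t}.
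\]
\end{lemma}

\begin{proof}
The operator $T_\nu=e^{L_\nu}$ has a kernel that is continuous in $(x,y,\nu)$. Hence it is compact on $C_\per$ and norm-continuous in $\nu$. For a strongly continuous semigroup, the nonzero eigenvalues of the time-one map are the exponentials of the eigenvalues of the generator \cite[Theorem IV.3.7]{EN}. By (D1) and (D3), it follows that $T_0(I-P_0)$ has spectral radius less than $1$, and so does $T_{i\xi}$ for $0<|\xi|\le\pi$.

An operator with spectral radius less than $1$ has a power of norm less than $\frac12$, and the same power of any nearby operator also has norm less than $\frac12$. We apply this to $T_\nu(I-P_\nu)$ at $\nu=0$, taking $\eps$ so small that the resulting neighborhood contains $\{|\nu|\le2\eps\}$. We then apply it to $T_\nu$ at each point of the compact set $\{i\xi:\eps\le|\xi|\le\pi\}$. By Lemma \ref{rough}, $e^{sL_\nu}$ is uniformly bounded for $0\le s\le1$ and $|\mu|\le\eps$. Therefore, with $\Pi_\nu=\mathbf 1_{|\xi|\le\eps}P_\nu$ and suitable $\mu_0,\delta>0$,
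\[
\|e^{tL_\nu}(I-\Pi_\nu)\|\le Ce^{-\delta t},\qquad t\ge0,\quad|\mu|\le\mu_0,\quad|\xi|\le\pi .
\]
The difference in the statement is the kernel of $e^{(t-1)L_\nu}(I-\Pi_\nu)T_\nu$. Its $j$th derivative in $y$ is thus $e^{(t-1)L_\nu}(I-\Pi_\nu)$ applied to the columns of $\partial_y^jG_\nu(\cdot,1;y)$, and these are uniformly bounded in $C_\per$.
\end{proof}

\section{Pointwise bounds on $G$}

All our bounds will be expressed through the Gaussian
\[
\Gamma(x,t)=(\pi Mt)^{-\frac12}e^{-\frac{|x-ct|^2}{Mt}},
\]
where $M\ge16b$ is fixed in Proposition \ref{green}. It has unit mass, and $\Gamma(\cdot,t-s)*\Gamma(\cdot,s)=\Gamma(\cdot,t)$. With $D=\partial_t+c\partial_x$, we have
\begin{equation}\label{kbound}
Dk=bk_{xx},\qquad|\partial_x^mk(x,t)|\le C_mt^{-\frac{m+1}2}e^{-\frac{|x-ct|^2}{8bt}}\le C_m't^{-\frac m2}\Gamma(x,t).
\end{equation}
Let $\chi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Define the phase kernel $\Psi$ and the remainder $\tilde G$ by
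\begin{align}
\Psi(x,t;y)&=\chi(t)\big[(k+\gamma tk_{xxx})(x-y,t)\,\tilde q_0(y)+k_x(x-y,t)\,\tilde q_1(y)\big],\notag\\
G&=\bar u'(x)\Psi+q_1(x)\Psi_x+\tilde G .\label{split}
\end{align}
From \eqref{kbound} we read off, for fixed $l,m\ge0$,
\begin{equation}\label{Psibound}
\begin{gathered}
|D^l\partial_x^m\Psi|\le C(1+t)^{-l-\frac m2}\,\Gamma(x-y,t),\\
|\Psi-k\tilde q_0|+|\Psi_y-k\tilde q_0'|+|\Psi_{xy}|\le C(1+t)^{-\frac12}\,\Gamma(x-y,t),
\end{gathered}
\end{equation}
where $k=k(x-y,t)$ and $\tilde q_0=\tilde q_0(y)$.

\begin{proposition}\label{green}
For $M$ sufficiently large and all $t>0$,
\[
|\tilde G|\le C(1+t)^{-1}\Gamma(x-y,t),\qquad|\tilde G_y|\le Ct^{-\frac12}(1+t)^{-\frac12}\Gamma(x-y,t).
\]
\end{proposition}

\begin{proof}
Take $M\ge\max\{32,16b\}$ and $S=\sqrt{32(C_0+1)}$. Throughout, $j=0,1$.

\smallskip
\textbf{Case (i): $t\le2$ or $|X|\ge St$.}
For $t\le2$, the bounds follow from Lemma \ref{rough} and \eqref{Psibound}. For $t\ge2$ and $|X|\ge St$, Lemma \ref{rough} and \eqref{kbound} give
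\[
|\partial_y^j\tilde G|\le Ct^{-\frac12}\Big(e^{C_0t-\frac{X^2}{16t}}+e^{-\frac{X^2}{8bt}}\Big)\le C\Big(e^{-t}+e^{-\frac{S^2t}{16b}}\Big)\Gamma(x-y,t).
\]

\textbf{Case (ii): $t\ge2$ and $|X|\le St$.}
Put $\beta(\nu)=\lambda(\nu)+c\nu-b\nu^2=\gamma\nu^3+O(\nu^4)$. Choose $\eps$ in Lemma \ref{periodic} so that $|\beta(\nu)|\le b|\nu|^2/4$ for $|\nu|\le2\eps$, and decrease $\mu_0$ so that $|c|\mu_0\le\delta/2$. Let $|\mu|\le\mu_0$.

The Gaussian integral $k(x-y,t)=\frac1{2\pi}\int_\RR e^{\nu X+b\nu^2t}d\xi$ holds for every $\mu$. Differentiating it in $x$, we find
\[
\bar u'\Psi+q_1\Psi_x=\frac1{2\pi}\int_\RR e^{\nu X+b\nu^2t}A\,d\xi,
\]
where
\[
A=\big(\bar u'(x)+\nu q_1(x)\big)\big((1+\gamma t\nu^3)\tilde q_0(y)+\nu\tilde q_1(y)\big).
\]
We subtract this from \eqref{bloch}. The error term of Lemma \ref{periodic} contributes $O(e^{\mu X-\delta t/2})$. The part $|\xi|>\eps$ of the last integral contributes $O(e^{\mu X+b\mu^2t-b\eps^2t/2})$. The same is true after one $y$-derivative. What remains of $\tilde G$ is
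\begin{equation}\label{remainder}
\frac1{2\pi}\int_{-\eps}^{\eps}e^{\nu X+b\nu^2t}\big(e^{t\beta(\nu)}q(x,\nu)\tilde q(y,\nu)-A\big)\,d\xi .
\end{equation}
By \eqref{expansion} and the inequality $|e^s-1-s|\le|s|^2e^{|s|}$ for $s\in\CC$,
\[
\big|\partial_y^j\big(e^{t\beta}q\tilde q-A\big)\big|\le C\big(|\nu|^2+t|\nu|^4+t^2|\nu|^6\big)e^{bt|\nu|^2/4}\le Ct^{-1}e^{bt|\nu|^2/2}.
\]
Since $|e^{b\nu^2t}|=e^{b(\mu^2-\xi^2)t}$, the integrand of \eqref{remainder} and its $y$-derivative are bounded by $Ct^{-1}e^{\mu X+2b\mu^2t}e^{-b\xi^2t/2}$. Integrating in $\xi$ and collecting terms gives
\[
|\partial_y^j\tilde G|\le Ct^{-\frac32}e^{\mu X+2b\mu^2t}\qquad\text{for all }|\mu|\le\mu_0 .
\]
Now take $\mu=-\kappa X/t$ with $\kappa=\min\{\mu_0/S,\,1/(4b)\}$. The exponent is then at most $-\kappa X^2/(2t)$, so the bounds hold if $M\ge2/\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
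By \eqref{split}, the two differences to be estimated are
\[
\bar u'(\Psi-k\tilde q_0)+q_1\Psi_x+\tilde G\qquad\text{and}\qquad\bar u'(\Psi_y-k\tilde q_0')+q_1\Psi_{xy}+\tilde G_y .
\]
By \eqref{Psibound} and Proposition \ref{green}, they are $O((1+t)^{-1/2}\Gamma)$ and $O(t^{-1/2}\Gamma)$, respectively.
\end{proof}

\begin{remark}\label{necessary}
The first estimate of Theorem \ref{main1} implies (D3). Indeed, if $\phi$ is an eigenfunction of $L_{i\xi}$ with eigenvalue $\lambda$, that estimate gives
\[
e^{\lambda t}e^{i\xi x}\phi(x)=\bar u'(x)\int k(x-y,t)e^{i\xi y}\tilde q_0(y)\phi(y)\,dy+O(t^{-\frac12}).
\]
Expand $\tilde q_0\phi$ in a Fourier series. As $t\to\infty$, the integral tends to $0$ if $0<|\xi|\le\pi$, and to a finite limit if $\xi=0$. Hence $\Re\lambda<0$ unless $\xi=\lambda=0$.
\end{remark}

\section{Behavior of perturbations of \eqref{rd}}

\subsection{The perturbation equation}

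Given a smooth scalar function $\psi(x,t)$ and a locally bounded $\RR^n$-valued function $w(x,t)$, set
\begin{equation}\label{ansatz}
\tilde u=\bar u(x+\psi)+\psi_xq_1(x+\psi)+w,\qquad z=\bar u'(x)\psi+q_1(x)\psi_x+w .
\end{equation}
Thus $z$ is the part of $\tilde u-\bar u$ that is linear in $(\psi,w)$. We group the variables by their expected decay:
\[
J=(\psi,\rho,Z),\qquad\rho=\psi_x,\qquad Z=(w,D\psi,D\psi_x,\psi_{xx},\psi_{xxx}).
\]
On the finite-dimensional space in which $J$ takes its values, we use the norms
\[
|J|_t=|\psi|+(1+t)^{\frac12}|\rho|+(1+t)|Z| .
\]
Let $\HH=\partial_t-\partial_x^2-a\partial_x$.

\begin{lemma}[Perturbation equation]\label{equation}
There is a function $N(x,J)$ with $N(x,0)=0$ such that, in the sense of distributions,
\begin{equation}\label{identity}
\HH\tilde u-f(\tilde u)=(\partial_t-L)z-N(x,J).
\end{equation}
Whenever $|J|_t,|J'|_t\le R\le1$, it satisfies
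\begin{equation}\label{lipschitz}
|N(x,J)-N(x,J')|\le CR(1+t)^{-1}|J-J'|_t .
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{chain}
\HH\tilde u-f(\tilde u)=\HH w+F(x+\psi,\rho,Z),
\end{equation}
where, with $\bar u$, $q_1$ and their derivatives evaluated at $\zeta$,
\begin{align*}
F(\zeta,\rho,Z)={}&(\bar u'+\rho q_1')\big(D\psi-\psi_{xx}-a-(a+c)\rho\big)-(1+\rho)^2(\bar u''+\rho q_1'')\\
&+q_1\big(D\psi_x-\psi_{xxx}-(a+c)\psi_{xx}\big)-2(1+\rho)q_1'\psi_{xx}-f(\bar u+\rho q_1+w).
\end{align*}
Since $f\in C^4$, we have $\bar u\in C^6$ and $q_1\in C^5$. So $F$ is $C^3$, and it is periodic in $\zeta$. The profile equation and \eqref{corrector} give, for every $\zeta$,
\begin{equation}\label{cancel}
\begin{aligned}
F(\zeta,0,0)&=-\big(\bar u''+a\bar u'+f(\bar u)\big)=0,\\
F_\rho(\zeta,0,0)&=-\big(Lq_1+2\bar u''+(a+c)\bar u'\big)=0 .
\end{aligned}
\end{equation}
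Replace $(\psi,w)$ by $(\tau\psi,\tau w)$ in \eqref{chain} and differentiate at $\tau=0$. By \eqref{cancel}, the result is $(\partial_t-L)z=\HH w+F_Z(x,0,0)Z$. Hence \eqref{identity} holds with
\[
N(x,J)=F_Z(x,0,0)Z-F(x+\psi,\rho,Z).
\]
Taylor's theorem and \eqref{cancel} show that, on the convex set $|J|_t\le R\le1$,
\begin{gather*}
|N_\psi|\le C(\rho^2+|Z|)\le CR(1+t)^{-1},\qquad|N_\rho|\le C(|\rho|+|Z|)\le CR(1+t)^{-\frac12},\\
|N_Z|\le C(|\psi|+|\rho|+|Z|)\le CR .
\end{gather*}
These bounds imply \eqref{lipschitz}.
\end{proof}

\subsection{Integral representation and contraction}

Let $u_0\in L^1\cap L^\infty$ be nonzero, the case $u_0=0$ being trivial. Put
\[
E=|u_0|_{L^1}+|u_0|_{L^\infty},\qquad W(x,t)=\int\Gamma(x-y,t)|u_0(y)|\,dy>0 .
\]
Young's inequality and the semigroup property give
\begin{equation}\label{W}
|W(\cdot,t)|_{L^p}\le CE(1+t)^{-\frac12(1-\frac1p)},\qquad\Gamma(\cdot,t-s)*W(\cdot,s)=W(\cdot,t).
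\end{equation}
Our only unknown is the forcing $h=(\partial_t-L)z$. We look for it in the closed unit ball $\mathcal B$ of the Banach space of measurable functions $h:\RR\times(0,\infty)\to\RR^n$ with finite norm
\[
\|h\|=\sup_{x,t}\frac{(1+t)^{3/2}|h(x,t)|}{W(x,t)} .
\]
For a kernel $K(x,t;y)$, write
\[
K[h](x,t)=\int K(x,t;y)u_0(y)\,dy+\int_0^t\!\int K(x,t-s;y)h(y,s)\,dy\,ds .
\]
Suppose that $|K|\le C(1+t)^{-\alpha}\Gamma(x-y,t)$ with $\alpha\in\{0,\frac12,1\}$. Splitting at $s=t/2$ shows that $\int_0^t(1+t-s)^{-\alpha}(1+s)^{-3/2}ds\le C(1+t)^{-\alpha}$. So \eqref{W} yields, for $h,h'\in\mathcal B$,
\begin{equation}\label{duhamel}
|K[h]|\le C(1+t)^{-\alpha}W,\qquad|K[h]-K[h']|\le C\|h-h'\|(1+t)^{-\alpha}W,
\end{equation}
with $C$ independent of $u_0$.

\begin{proposition}[Nonlinear stability]\label{stability}
If $E$ is sufficiently small, there is $h\in\mathcal B$ such that \eqref{ansatz}, with $\psi=\Psi[h]$ and $w=\tilde G[h]$, is a global solution of \eqref{rd} with initial data $\bar u+u_0$. It satisfies $|J|_t\le CW$.
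\end{proposition}

\begin{proof}
For $h\in\mathcal B$, set $\psi=\Psi[h]$ and $w=\tilde G[h]$, and let $J[h]$ be the corresponding $J$. The kernel $\Psi$ is smooth in $(x,t)$ and vanishes for $t\le1$. Hence the same is true of $\psi$, and $D^l\partial_x^m\psi=(D^l\partial_x^m\Psi)[h]$. By \eqref{Psibound} and Proposition \ref{green}, we may apply \eqref{duhamel} with $\alpha=0$ to $\psi$, with $\alpha=\frac12$ to $\rho$, and with $\alpha=1$ to each entry of $Z$. This gives
\[
|J[h]|_t\le CW\le CE(1+t)^{-\frac12},\qquad|J[h]-J[h']|_t\le C\|h-h'\|W .
\]
Define $\mathcal Th=N(x,J[h])$. For small $E$, we can use \eqref{lipschitz} with $R=CE(1+t)^{-1/2}$, and we obtain
\[
\|\mathcal Th\|\le CE,\qquad\|\mathcal Th-\mathcal Th'\|\le CE\|h-h'\| .
\]
Thus $\mathcal T$ is a contraction of $\mathcal B$ if $E$ is small. Let $h$ be its fixed point.

By \eqref{split}, $z=G[h]$, so $z$ is the mild solution of $(\partial_t-L)z=h$ with data $u_0$. Since $h=N(x,J)$, the identity \eqref{identity} gives $\HH\tilde u=f(\tilde u)$. Finally, $\tilde u-z$ is a $C^2$ function with bounded derivatives that equals $\bar u$ for $t\le1$. Hence $\tilde u$ is the mild solution with data $\bar u+u_0$.
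\end{proof}

\subsection{Behavior for integrable initial perturbations}

We need one estimate on Gaussians.

\begin{lemma}\label{gauss}
For $0<s<t$ and $x\in\RR$,
\[
\int|k(x-y,t-s)-k(x,t)|\,\Gamma(y,s)\,dy\le C\sqrt{s/t}\;\Gamma(x,t).
\]
\end{lemma}

\begin{proof}
Using $x-ct$ and $y-cs$ as variables, we may assume $c=0$. For $s\ge t/4$, the bound follows from $k\le C\Gamma$ and the semigroup property. For $s\le t/4$, we differentiate $k(x-\tau y,t-\tau s)$ in $\tau\in[0,1]$ and use \eqref{kbound}. Since $M\ge16b$,
\[
\frac{(x-\tau y)^2}{8bt}\ge\frac{x^2-2y^2}{Mt}\ge\frac{x^2}{Mt}-\frac{y^2}{2Ms},
\]
and therefore
\[
|k(x-y,t-s)-k(x,t)|\le C\Big(\frac{|y|}{\sqrt t}+\frac st\Big)\Gamma(x,t)\,e^{\frac{y^2}{2Ms}} .
\]
Integrating against $\Gamma(y,s)$ completes the proof.
\end{proof}

With $h$ as in Proposition \ref{stability}, define
\begin{equation}\label{Ustar}
\bar U_*=\int\tilde q_0u_0\,dy+\int_0^\infty\bar U(s)\,ds,\qquad\bar U(s)=\int\tilde q_0(y)h(y,s)\,dy .
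\end{equation}
Since $|\bar U(s)|\le C(1+s)^{-3/2}|u_0|_{L^1}$, we have $|\bar U_*|\le CE$. Define also
\[
B(x,t)=\int|k(x-y,t)-k(x,t)|\,|u_0(y)|\,dy .
\]
The next theorem bounds the nonlinear error by the two explicit linear quantities $W$ and $B$.

\begin{theorem}[Behavior]\label{behavior}
If $E$ is sufficiently small, then $u=\tilde u-\bar u$ satisfies $|u|\le CW$ for $t>0$, and
\[
|u(x,t)-\bar U_*\bar u'(x)k(x,t)|\le Ct^{-\frac12}\ln(1+t)\,W(x,t)+CB(x,t)\qquad\text{for }t\ge1 .
\]
\end{theorem}

\begin{proof}
By \eqref{ansatz}, Proposition \ref{stability} and \eqref{W},
\[
|u-\bar u'\psi|\le C(\psi^2+|\psi_x|+|w|)\le C(1+t)^{-\frac12}W .
\]
In particular, $|u|\le CW$. Let $K_0(x,t;y)=k(x-y,t)\tilde q_0(y)$. By \eqref{Psibound} and \eqref{duhamel}, $|\psi-K_0[h]|\le C(1+t)^{-1/2}W$. It remains to estimate, for $t\ge1$,
\begin{align*}
K_0[h]-\bar U_*k={}&\int\big(k(x-y,t)-k(x,t)\big)\tilde q_0(y)u_0(y)\,dy\\
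&+\int_0^t\!\int\big(k(x-y,t-s)-k(x,t)\big)\tilde q_0(y)h(y,s)\,dy\,ds-k(x,t)\int_t^\infty\bar U(s)\,ds\\
={}&I+II+III .
\end{align*}
Clearly $|I|\le CB$. For $II$, write $W(y,s)=\int\Gamma(y-y',s)|u_0(y')|\,dy'$, add and subtract $k(x-y',t)$, and apply Lemma \ref{gauss} at the point $x-y'$. This gives
\[
\int|k(x-y,t-s)-k(x,t)|\,W(y,s)\,dy\le C\sqrt{s/t}\;W(x,t)+B(x,t).
\]
Integrating against $(1+s)^{-3/2}$, we obtain $|II|\le Ct^{-1/2}\ln(1+t)W+CB$. Finally,
\[
|III|\le Ct^{-\frac12}|u_0|_{L^1}k(x,t)\le Ct^{-\frac12}(B+W),
\]
because $k(x,t)\le|k(x-y,t)-k(x,t)|+C\Gamma(x-y,t)$ for every $y$.
\end{proof}

\subsection{Behavior for the three classes of initial perturbations}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
In each of the three cases, $E+|xu_0|_{L^1}\le CE_0$; in case (3) this uses $r>2$. So Proposition \ref{stability} and Theorem \ref{behavior} apply. For $t\le1$, they give $|\mathcal E|\le CW+CE_0k(x,1)$. It remains to bound $W$ for $t>0$ and $B$ for $t\ge1$. By \eqref{kbound},
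\begin{equation}\label{mvt}
|k(x-y,t)-k(x,t)|\le Ct^{-\frac12}|y|\int_0^1\Gamma(x-\tau y,t)\,d\tau .
\end{equation}

\textbf{Case (1).} By \eqref{mvt} and Minkowski's inequality, $|B(\cdot,t)|_{L^p}\le CE_0t^{-\frac12(1-\frac1p)-\frac12}$. Together with \eqref{W}, this proves (a).

\smallskip
\textbf{Cases (2) and (3).} Put
\[
Y=x-ct,\qquad\ell=\tfrac12(|Y|+\sqrt t),\qquad\omega=\sup_{|y|\ge\ell}|u_0(y)| .
\]
We split the integrals defining $W$ and $B$ at $|y|=\ell$. If $|y|\le\ell$ and $0\le\tau\le1$, then $Y^2\le8(Y-\tau y)^2+2t$, so
\[
\Gamma(x-\tau y,t)\le Ct^{-\frac12}e^{-\frac{Y^2}{8Mt}} .
\]
Since $\int_{|y|\le\ell}|u_0|\le CE_0\min\{1,|Y|+\sqrt t\}$, it follows that
\[
W\le CE_0(1+t)^{-\frac12}e^{-\frac{Y^2}{16Mt}}+\omega\qquad\text{for }t>0 .
\]
For $B$, we use \eqref{mvt} when $|y|\le\ell$ and the triangle inequality when $|y|>\ell$. As $\ell\ge\sqrt t/2$,
\[
B\le CE_0t^{-1}e^{-\frac{Y^2}{8Mt}}+\omega+k(x,t)\,\ell^{-1}|yu_0|_{L^1}\le CE_0t^{-1}e^{-\frac{Y^2}{8Mt}}+\omega .
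\]
Also $k(x,1)\le Ce^{-Y^2/(8b)}$ for $t\le1$. Combining these bounds, we have for all $t>0$
\[
|\mathcal E(x,t)|\le CE_0(1+t)^{-1}e^{-\frac{Y^2}{16M(1+t)}}(1+\ln(1+t))+C\omega .
\]
In case (2),
\[
\omega\le E_0e^{-\frac{Y^2+t}{4M_0}}\le CE_0(1+t)^{-1}e^{-\frac{Y^2}{4M_0(1+t)}} .
\]
In case (3), $\omega\le CE_0(1+|Y|+\sqrt t)^{-r}$. This proves (b) and (c) with $M'=\max\{16M,4M_0\}$.
\end{proof}

\end{document}
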